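\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}

\title{Heavy Tops on $S^3$: A Complete Atlas of Constant--Speed and Isoconic Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heavy top with constant body angular velocity runs along a great circle of $S^3$ at constant speed. Such motions were recently proposed as a pure--precession family for the inertia ratio $(2,2,1)$. We show that they are always permanent rotations. We then classify two much larger classes of motions, for every inertia tensor and every center of mass other than the fixed point.

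First, a motion with constant angular \emph{speed} is a permanent rotation, a regular precession of a Lagrange top, or Grioli's precession. Second, a motion confined to a great \emph{sphere} of $S^3$ (an isoconic motion) belongs to one of five classical families. Neither theorem assumes a constant nutation angle or any form of time dependence.
\end{abstract}

\section{Introduction}

Precessions are among the oldest exact motions of a heavy rigid body. A Lagrange top can precess uniformly about the vertical, and Grioli~\cite{Grioli} found that certain asymmetric bodies can do so about an inclined axis. These are the only regular precessions; see~\cite{Deriglazov} for a recent derivation. Non-uniform precessions are surveyed by Gorr~\cite{Gorr03}, and Ol'shanskii~\cite{Olsh} has determined the regular precessions in three uniform fields. All of these works assume a constant nutation angle from the start.

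Mityushov~\cite{Atlas} lifts the problem to $S^3$ and calls a motion a pure precession if the angular velocity $\Om$ is constant while the field direction $\Ga$ circles around it. The main proposition of~\cite{Atlas} asserts that the $(2,2,1)$ top with center of mass $(1,0,0)$ has such motions. As stated this is incorrect, because constant $\Om$ forces constant $\Ga$ (Proposition~\ref{const}). It remains to ask which weaker hypothesis does single out precession, and for which bodies.

In this paper we weaken ``$\Om$ is constant'' in two ways and solve both problems completely. Theorem~\ref{T1} assumes only that $|\Om|$ is constant. It recovers the full list of regular precessions from this one scalar condition. Theorem~\ref{T2} assumes only that the motion stays on a great sphere of $S^3$. This class contains Steklov's motion, as Fabbri~\cite{Fabbri} observed, and Gorr has studied it in combination with precession; see, e.g., \cite{Gorr23}. The individual motions in both theorems are classical. What is new, to our knowledge, is that the lists are complete.

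The proofs place the motion on an algebraic curve and construct a function on it with no poles. The analysis of poles goes back to Kovalevskaya~\cite{Kov}, and the names $\alpha$ and $\beta$ for the two main kinds follow Belyaev (cf.~\cite{Belyaev}).

\section{Distinguished Regimes on $SU(2)$}

\subsection{A1. Equations and Notation}

The attitude $q\in S^3$ satisfies $\dot q=\frac12q\Om$. With $M=I\Om$, the Euler--Poisson equations and their integrals are
\begin{gather}
\dot M=M\times\Om+\mu\times\Ga,\qquad \dot\Ga=\Ga\times\Om,\label{EP}\\
\Ga\cdot\Ga=1,\qquad M\cdot\Ga=k,\qquad \tfrac12M\cdot\Om-\mu\cdot\Ga=h.\label{int}
\end{gather}
Here $I$ is positive definite and $\mu\ne0$. We put $B=I^{-1}$ and $r=\Om_3$. Products are extended complex-bilinearly, $[\cdot,\cdot,\cdot]$ is the triple product, and $n\neq0$ is \emph{null} if $n\cdot n=0$. With $V_\pm=V_1\pm iV_2$ we have $(U\times V)_\pm=\pm i(U_3V_\pm-U_\pm V_3)$.

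After rescaling $I$ and $\mu$ by a common factor, every body is of one of three kinds. In the first two, $I=\mathrm{diag}(1,1,C)$, $\kappa=C-1$ and $\sigma\ne0$.
\begin{itemize}
\item \emph{Lagrange:} $\mu=(0,0,\sigma)$. The spherical case $\kappa=0$ is included.
\item \emph{Symmetric:} $\mu=(\sigma,0,\mu_3)$ and $\kappa\ne0$.
\item \emph{Asymmetric:} the principal moments are distinct.
\end{itemize}
An asymmetric $I$ has no null eigenvector. Each of the equations $In\cdot n=0$ and $In\cdot In=0$ then has four distinct null directions as solutions. For the first, $n_1^2:n_2^2:n_3^2=(I_2-I_3):(I_3-I_1):(I_1-I_2)$ in principal axes, so $Bn\cdot n\ne0$ and $[Bn,In,n]\ne0$.

\subsection{A2. Constant Angular Velocity}

\begin{proposition}\label{const}
If $\Om$ is constant, then $\Ga$ is constant and $\Om\times\Ga=0$. The motion is a permanent rotation about the vertical.
\end{proposition}
\begin{proof}
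By \eqref{EP} and \eqref{int}, both $\mu\times\Ga$ and $\mu\cdot\Ga$ are constant.
\end{proof}

\begin{remark}
Balance of torques at one instant, the criterion of~\cite{Atlas}, does not keep $\Om$ constant. The data $\Om=e_3$, $\Ga=\mu=e_1$ are balanced and produce a pendulum motion.
\end{remark}

\subsection{A3. Lagrange's Regular Precessions}

For a Lagrange top these are the motions $\Om=ue_3+v\Ga$ with $u$, $v$ and $\Ga_3\in(-1,1)$ constant and $v(Cu+\kappa v\Ga_3)+\sigma=0$.

\subsection{A4. Grioli's Precession}

Suppose that in some body frame
\begin{equation}\label{Gb}
I=\begin{pmatrix}a&0&b\\0&a&0\\b&0&c\end{pmatrix},\qquad b\ne0,\qquad \mu=(0,0,\sigma).
\end{equation}
Up to a time shift, Grioli's precession is
\begin{equation}\label{Gs}
\Om_+=|r|e^{-irt},\quad \sigma\Ga_+=br^2-(cr+b\Om_1)\Om_+,\quad \sigma\Ga_3=br\Om_1,\quad r^4(b^2+c^2)=\sigma^2 .
\end{equation}

\subsection{A5. Steklov's Motion}

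Let $I=\mathrm{diag}(I_1,I_2,I_3)$ be asymmetric, with $I_1>2\min(I_2,I_3)$ and $I_1\ne2I_2,2I_3$. Let $\mu=(\sigma,0,0)$. Define $D=\mathrm{diag}(d_1,d_2,d_3)$ by
\begin{equation}\label{D}
d_j=\frac{I_1d_1}{2I_j-I_1}\quad(j=2,3),\qquad I_1(d_1-d_2)(d_1-d_3)=8\sigma,
\end{equation}
orienting $e_1$ so that $d_1$ is real. Steklov's elliptic solution (see~\cite{Markeev}) can be written
\begin{equation}\label{St}
\Om=Dx,\quad \Ga=2x_1x-e_1,\qquad \dot x=\tfrac12x\times Dx,\quad x\cdot x=1,\quad x\cdot Dx=0.
\end{equation}

\subsection{A6. Summary of Regimes}

We call a motion \emph{isoconic} if $q(t)$ stays on a great two-sphere of $S^3$. For example, this holds if the rates of precession and spin are equal for some choice of Euler angles, whatever the nutation does. We call a motion \emph{planar} if it is a rotation about a fixed axis.

\begin{theorem}\label{T1}
A motion has constant $|\Om|$ if and only if it is a permanent rotation, a regular precession of a Lagrange top, or Grioli's precession.
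\end{theorem}

\begin{theorem}\label{T2}
A motion is isoconic if and only if it appears in the following table.
\begin{center}\upshape
\begin{tabular}{ll}
\hline
Body & Motion\\ \hline
any & planar\\
Lagrange & regular precession with $u=\pm v$\\
spherical & any motion with $k=\pm M_3$\\
as in A4 & Grioli's precession\\
as in A5 & Steklov's motion\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
Take the ratio $(2,2,1)$ with $\mu$ off the symmetry axis, as in~\cite{Atlas}. Then all constant-speed motions are permanent rotations and all isoconic motions are planar. With $\mu$ on the axis, as in~\cite{M221}, the body is a Lagrange top and its regular precessions are those of A3.
\end{remark}

\section{Motions with Constant Angular Speed}

\subsection{B1. Poles of an Algebraic Motion}

Suppose a nonconstant solution $(\Om,\Ga)$ lies on an algebraic curve. Let $Y$ be the compact Riemann surface of the field $\mathbb C(\Om,\Ga)$. Complex conjugation acts on $Y$, and $d/dt$ is a meromorphic vector field.

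At a point with local parameter $\tau$ put $\delta=\dot\tau/\tau$. Every nonzero Puiseux series $f$ satisfies
\begin{equation}\label{ord}
\dot f/f=(\operatorname{ord}f+o(1))\,\delta .
\end{equation}
We write $f\approx f_1$ if $f/f_1\to1$, and $f\asymp f_1$ if the orders agree. The order of a vector is that of its largest component.

\begin{lemma}\label{poles}
Suppose the body is not a Lagrange top. At a pole of $(\Om,\Ga)$, the vector $\Om$ has a pole, $\delta=O(\Om)$ and $\Ga=O(|\Om|^2)$. Write
\[
\Om=\tau^{-m}(\Om_0+o(1)),\quad \Ga=\tau^{-2m}(\Ga_0+o(1)),\quad -m\delta=\tau^{-m}(\lambda+o(1)),
\]
with $\Om_0\neq0$. Then $\Ga_0\cdot\Ga_0=I\Om_0\cdot\Ga_0=0$ and
\begin{equation}\label{bal}
\lambda I\Om_0=I\Om_0\times\Om_0+\mu\times\Ga_0,\quad 2\lambda\Ga_0=\Ga_0\times\Om_0,\quad I\Om_0\cdot\Om_0=2\mu\cdot\Ga_0 .
\end{equation}
If $\lambda\ne0$, then $t$ has a finite limit, and we normalize so that $\Om\approx\Om_0/t$ and $\lambda=-1$. There are four types:
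\begin{itemize}
\item[$(\alpha)$] $\lambda\ne0$, $\Ga_0=0$. Then $\Om_0\cdot\Om_0=-1$ and the body is asymmetric.
\item[$(\beta)$] $\lambda\ne0$, $\Ga_0\ne0$. Then $\Om_0\cdot\Om_0=-4$.
\item[$(G)$] $\lambda=0$, $\Ga_0\ne0$. Then $\Om_0\parallel\Ga_0$ and $I\Om_0\cdot\Om_0=\mu\cdot\Om_0=0$. The body is asymmetric, of the form \eqref{Gb}.
\item[$(S)$] $\lambda=0$, $\Ga_0=0$. Then $\Om_0$ is a null eigenvector of $I$ and the body is symmetric.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $\Om=o(\delta)$. The Poisson equation and \eqref{ord} show that $\Ga$ is finite, so $\Om$ has a pole. Then $\dot M\asymp\delta\Om$ cannot be balanced in \eqref{EP}. Hence $\delta=O(\Om)$. Now $\mu\times\Ga$ and $\mu\cdot\Ga$ are $O(1+|\Om|^2)$, and so is $\Ga$. Leading terms give \eqref{bal}.

The map $V\mapsto V\times\Om_0$ has eigenvalues $0$ and $\pm i(\Om_0\cdot\Om_0)^{1/2}$, which gives the values of $\Om_0\cdot\Om_0$. In type $\alpha$ the vector $I\Om_0$ is null and orthogonal to $\Om_0$. For a symmetric body this would make $\Om_0$ null. In type $S$, \eqref{bal} gives $I\Om_0\parallel\Om_0$ and $I\Om_0\cdot\Om_0=0$.

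In type $G$ the vector $I\Om_0\times\Om_0+\mu\times\Ga_0$ vanishes and $\Ga_0\parallel\Om_0$. This gives $I\Om_0\cdot\Om_0=-\mu\cdot\Ga_0$, so both sides vanish by \eqref{bal}. Taking $e_3\parallel\mu$ we get $\Om_0\parallel e_1\pm ie_2$, hence $I_{11}=I_{22}$ and $I_{12}=0$. A rotation about $e_3$ gives \eqref{Gb}.
\end{proof}

\subsection{B2. Reduction to a Curve}

\begin{lemma}\label{alg1}
If the body is not a Lagrange top, $|\Om|$ is constant and $\Om$ is not, then $(\Om,\Ga)$ lies on an algebraic curve.
\end{lemma}

\begin{proof}
The relation $\Om\cdot\dot\Om=0$ reads $B\Om\cdot(M\times\Om+\mu\times\Ga)=0$. Suppose the path of $\Om$ is Zariski dense in the complex sphere $\Om\cdot\Om=\text{const}$. The points $\Om$ for which some $\Ga$ satisfies this relation and \eqref{int} form a dense constructible set. Hence for each null $n$ there are such pairs with $\Om/\Lambda\to n$ and $\Lambda\to\infty$.

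For generic $n$, no null vector is orthogonal to both $In$ and $\mu$, so $\Ga/\Lambda^2$ is bounded. A limit point $\gamma$ is null and satisfies $In\cdot\gamma=0$, $2\mu\cdot\gamma=In\cdot n\neq0$ and $Bn\cdot(In\times n+\mu\times\gamma)=0$. Therefore
\begin{equation}\label{star}
2(\mu\cdot\gamma)[Bn,In,n]+(In\cdot n)[Bn,\mu,\gamma]=0
\end{equation}
on a component of the curve of pairs of null directions with $In\cdot\gamma=0$.

For an asymmetric body this curve is a double cover of the null conic with four branch points, so it is irreducible. Take $\gamma=n$ with $In\cdot n=0$ in \eqref{star}. We get $\mu\cdot n=0$ at four points of a conic, which is impossible.

For a symmetric body the two components are, in coordinates $(+,-,3)$,
\[
n=(\xi,-1/\xi,1),\qquad \gamma=(\nu\xi,-1/(\nu\xi),1),\qquad \nu+1/\nu=2C.
\]
The first term of \eqref{star} vanishes. The coefficient of $\xi$ in the second gives $\nu=C$, so $C=1$, a contradiction.

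Thus $\Om$ lies on a curve. Since $M\times\mu\not\equiv0$, the integrals \eqref{int} make $\Ga$ algebraic over $\Om$.
\end{proof}

\subsection{B3. Proof of Theorem~\ref{T1}}

The listed motions have constant speed. Conversely, by Proposition~\ref{const} we may assume that $|\Om|$ is constant and $\Om$ is not.

For a Lagrange top, $r$ is constant, so the energy integral makes $\Ga_3$ constant, and $|\Ga_3|<1$. Now $\dot\Ga_3=0$ gives $\Om_+=v\Ga_+$ with $v$ real and constant. Substitution in \eqref{EP} gives A3.

For other bodies, Lemma~\ref{alg1} applies. At each pole $\Om_0$ is null, so the type is $G$ or $S$. By conjugation we may assume that $\Om_+$ is the dominant component. We claim that $r$ has no pole. Suppose it has one, so that $\Om_-\approx-r^2/\Om_+=o(r)$.

\emph{Type $S$.} The energy integral gives $\mu\cdot\Ga=\kappa r^2/2+\text{const}$, so $\Ga$ has a pole. Its leading direction is null and orthogonal to $I\Om_0=\Om_0$, hence parallel to $\Om_0$. Thus $\sigma\Ga_+\approx\kappa r^2$. The Euler equations are
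\begin{equation}\label{sym}
C\dot r=\sigma\Ga_2,\qquad \dot\Om_+=i\kappa r\Om_++i(\mu_3\Ga_+-\sigma\Ga_3).
\end{equation}
They give $\dot\Om_+/\Om_+\approx i\kappa r\approx-2C\dot r/r$. By \eqref{ord}, $\Om_+$ and $r$ cannot both have poles.

\emph{Type $G$.} Here $M_\pm=a\Om_\pm+br$ and $M_3=cr+b\Om_1$. The equation $\dot M_3=br\Om_2$ gives $\dot\Om_+/\Om_+\approx-ir$. The equation for $M_+$, the energy integral and $\Ga\cdot\Ga=1$ give in turn
\[
\sigma\Ga_+\approx-\tfrac12b\Om_+^2,\qquad \sigma\Ga_3\approx\tfrac12br\Om_+,\qquad \sigma\Ga_-\approx\tfrac12br^2 .
\]
Then $b\dot r\approx\dot M_-=-i(M_3\Om_--M_-r+\sigma\Ga_-)\approx ibr^2$. So $\dot r/r\approx-\dot\Om_+/\Om_+$, the same contradiction.

Hence $r$ is constant. For a symmetric body, $\Ga_2=0$ and $\mu\cdot\Ga$ is constant. Then $\Ga$ is constant, and so is $\Om\parallel\Ga$, contrary to assumption.

For the body \eqref{Gb} we get $\dot\Om_1=r\Om_2$, so $\Om_+=ve^{-irt}$ with $rv\ne0$. The Euler equation now gives $\Ga_+$ as in \eqref{Gs}, and the energy integral gives $\sigma\Ga_3=br\Om_1+c_0$. The Poisson equation for $\Ga_+$ reduces to $br(|v|^2-r^2)+c_0\Om_+=0$. So $|v|=|r|$ and $c_0=0$. Finally, $\Ga\cdot\Ga=1$ gives the last formula in \eqref{Gs}. \qed

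\section{Isoconic Motions}

\subsection{C1. Equations on the Two--Sphere}

After a change of the space frame, the great sphere consists of the pure quaternions $x\in S^2$, and the attitude matrix is $R=2xx^T-1$. If $g$ is the field direction in this space frame, then
\begin{equation}\label{iso}
\Om=2\dot x\times x,\quad \dot x=\tfrac12x\times\Om,\quad \Ga=2(g\cdot x)x-g,\quad x\cdot\Om=x\cdot\dot\Om=0 .
\end{equation}
In particular $\Om\cdot(\Ga+g)=0$.

Conversely, suppose this relation holds for a constant unit vector $g$, with $\Ga\not\equiv-g$. Put $x=(\Ga+g)/|\Ga+g|$. Then $\Om-2\dot x\times x$ is parallel to $\Ga$ and orthogonal to $x$, so it vanishes, and the motion is isoconic.

This proves sufficiency in Theorem~\ref{T2}. Planar motions lie on great circles. For the second and third rows take $g=\mp e_3$, for Grioli's precession take $g=r^2(ce_3-be_1)/\sigma$, and for Steklov's motion take $g=e_1$.

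From now on the motion is isoconic and \emph{not planar}. Then the Wronskian $W=[x,\dot x,\ddot x]$ is not identically zero. Also
\begin{equation}\label{np}
\nu\cdot\Om\not\equiv0\quad\text{for every constant real }\nu\ne0,
\end{equation}
since otherwise the longitude of $x$ about $\nu$ would be constant. When $I=\mathrm{diag}(1,1,C)$, the area integral reads
\begin{equation}\label{K}
\kappa r\Ga_3=k+\Om\cdot g .
\end{equation}

\subsection{C2. Lagrange Tops}

Here $r$ is constant, and $r\neq0$ by \eqref{np}. Suppose $g=\pm e_3$. By \eqref{K}, either $\kappa=0$ and $k=\mp M_3$, or $\Ga_3$ is constant. In the latter case $|\Om|$ is constant, and we have a regular precession with $u=\mp v$.

Suppose $g\nparallel e_3$, and rotate so that $g_2=0$. If $\kappa=0$, then $(rg+ke_3)\cdot\Om=0$, contradicting \eqref{np}. So $\Om_1$ is a nonconstant affine function of $\Ga_3$. The energy integral gives $\Om_+\Om_-=2\sigma\Ga_3+c$, and $\Ga_3$ cannot be constant, since then $\Om$ would be.

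From $\Ga_\pm\Om_\mp=k-Cr\Ga_3\mp i\dot\Ga_3$ we see that $\dot\Ga_3^2$ is a cubic in $\Ga_3$. So $\Ga_3$ has a double pole in complex time. At that pole
\[
\frac{\dot\Om_\pm}{\Om_\pm}=\pm i\kappa r\pm i\sigma\,\frac{k-Cr\Ga_3\mp i\dot\Ga_3}{2\sigma\Ga_3+c}=-\frac1t+O(1).
\]
Thus $\Om_1$ has at most a simple pole, a contradiction. In the rest of the paper the body is not a Lagrange top.

\subsection{C3. The Curve and Its Wronskian}

Define $\Phi(n)=2(\mu\cdot n)[Bn,n,In]+(In\cdot n)[Bn,\mu,n]$. This quartic does not vanish identically on the null conic. For an asymmetric body, evaluate it at the four points $In\cdot n=0$. For a symmetric body it is a nonzero multiple of $n_3^3n_2$.

\begin{lemma}\label{alg2}
\textup{(a)} Let $n$ be null, $In\cdot n\neq0$ and $0\ne\Ga_0\parallel n$. Suppose that
\[
n\cdot\Om_0=In\cdot\Om_0=0,\quad I\Om_0\cdot\Om_0=2\mu\cdot\Ga_0,\quad Bn\cdot(I\Om_0\times\Om_0+\mu\times\Ga_0)=0 .
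\]
Then $\Phi(n)=0$.

\textup{(b)} The motion lies on an algebraic curve.
\end{lemma}

\begin{proof}
(a) Put $N=In\cdot n$ and $m=n\times In$, so that $m\cdot m=-N^2$ and $n\times m=Nn$. We have $\Om_0=\ell m$ and $I\Om_0=\rho\Om_0+\zeta n$. Pairing the latter with $Bn$ gives $\zeta Bn\cdot n=-\rho\ell Bn\cdot m$. Hence
\[
Bn\cdot(I\Om_0\times\Om_0)=-\rho\ell^2N\,Bn\cdot m=2(\mu\cdot\Ga_0)\,Bn\cdot m/N,
\]
and the last hypothesis becomes $\Phi(n)=0$.

(b) The pair $(x,\Om)$ satisfies \eqref{int}, $x\cdot\Om=0$ and $Bx\cdot(M\times\Om+\mu\times\Ga)=0$. Suppose the path of $x$ is Zariski dense in the complex sphere. As in B2, there are solutions of these relations with $x/\Lambda\to n$, for any null $n$. Choose $n$ with $g\cdot n$, $In\cdot n$, $Bn\cdot n$ and $\Phi(n)$ all nonzero. Then $\Ga/\Lambda^2\to2(g\cdot n)n$.

If $\Om/\Lambda$ were unbounded, its limit direction would be $m$, with $Im\cdot m=0$. But $Im\cdot m=\det I\,(In\cdot n)(Bn\cdot n)\ne0$. So $\Om/\Lambda$ has a limit point, contradicting (a). Thus $x$ lies on a curve. Its tangent gives the direction of $\Om$, and the energy gives the length.
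\end{proof}

Since $2(g\cdot x)^2=1+g\cdot\Ga\not\equiv0$, both $xx^T$ and $W^2$ are meromorphic on $Y$. At a pole of $x$ we write $n$ for its leading coefficient, a null vector. Such poles come in conjugate pairs. Our aim is to show that $W$ is bounded on $Y$.

\begin{lemma}\label{W}
\textup{(a)} Where $x$ is finite, $\Om$ and $W$ are finite.

\textup{(b)} Where $x$ has a pole and $\Om$ is finite, $W\to0$.

\textup{(c)} At a pole of $\Om$ with $\Ga_0\ne0$ and $n\times In\ne0$, we have $\Om=O(x)$ and $W=O(|\Om|/|x|)$.

\textup{(d)} At an $\alpha$-pole, $x\approx nt^{-1/2}$, $n\parallel I\Om_0$ and $\mu\cdot n=Bn\cdot n=0$.
\end{lemma}

\begin{proof}
If $x$ is finite, then $\Om=2\dot x\times x=o(\delta)$, so Lemma~\ref{poles} gives (a). Part (b) follows from the identity $\Om\times\dot\Om=4Wx$. Crossing this identity with $I\Ga$, and using $\dot M\cdot\Ga=-M\cdot\dot\Ga$, gives
\[
4W\,x\times I\Ga=k\dot\Om+[M,\Ga,\Om]\,\Om .
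\]
The square of $[M,\Ga,\Om]$ is a Gram determinant in which $\Ga\cdot\Ga=1$, $M\cdot\Ga=k$ and $\Om\cdot\Ga=-\Om\cdot g$. So it is $O(|\Om|^4)$, and the right side above is $O(|\Om|^3)$. In case (c) we have $\Ga_0\parallel n$, so $x\times I\Ga\asymp|x||\Om|^2$. Also $|\Om|^2\asymp\Ga=O(|x|^2)$. This proves (c).

At an $\alpha$-pole, $\dot x=\frac12x\times\Om$ gives $x\approx nt^{-1/2}$ and $n\times\Om_0=-n$. Hence $n\parallel I\Om_0$ and $Bn\cdot n=0$. Finally,
\[
\tfrac{d}{dt}(RM)=R\mu\times g=\bigl(2(\mu\cdot n)\,n\times g+o(1)\bigr)/t .
\]
The derivative of a Puiseux series has no $t^{-1}$ term, so $\mu\cdot n=0$.
\end{proof}

At a pole of type $S$, the relation $x\cdot\Om=0$ gives $n\parallel\Om_0$. So two cases remain: symmetric bodies with $n$ an eigenvector of $I$, treated in C5, and $\alpha$-poles, treated in C6.

\subsection{C4. Local Expansions}

At a pole of $x$, take an orthonormal frame, possibly complex, in which $x_+$ dominates. Put
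\[
x_+=1/\ep,\quad x_3=w=o(1/\ep),\quad x_-=\ep(1-w^2),\quad L=\dot\ep/\ep,\quad P=2i(\dot w+Lw).
\]
Then $L\asymp\delta$ and $P\asymp\delta w$. By \eqref{iso},
\begin{equation}\label{kin}
\Om_+=P/\ep,\quad r=wP-2iL,\quad \Om_-=-\ep\bigl((1-w^2)P+2wr\bigr),\quad \Om\cdot\Om=-4L^2-P^2 .
\end{equation}
The Wronskian of three series is $O(\delta^3)$ times their product. It has exactly that order if their orders are distinct.

At a $\beta$-pole we have $n\times\Om_0=-2n$, $x\approx n/t$ and $\Ga_0=2(g\cdot n)n$. In particular $g\cdot n\ne0$. Choose the frame with $\Om_0=-2ie_3$, and write $\ep=ct(1+\eta)$ and $w=\ep y$. Then $\eta,y\to0$. Also $I\Om_0=\rho\Om_0+\zeta n$, and pairing \eqref{bal} with $\mu$ gives
\begin{equation}\label{rho}
\mu\cdot I\Om_0=2\rho\,\mu\cdot\Om_0,\qquad \mu\cdot\Ga_0=-2\rho .
\end{equation}

\begin{lemma}\label{beta}
At a $\beta$-pole the following hold.

\textup{(a)} If $y=O(t^2)$, then $\eta=O(t^2)$.

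\textup{(b)} If the body is asymmetric, then $\Phi(n)=0$, and $\eta,y$ are power series in $t$ that are $O(t^2)$. The expansions of $\Om$ and $xx^T$ are determined by $h$, $k$, $g$ and the direction of $n$.

\textup{(c)} If moreover $k\ne0$ and $\mu\cdot n\ne0$, then $2\rho=\operatorname{tr}I$.
\end{lemma}

\begin{proof}
By \eqref{kin}, $t\Om$ and $t^2\Ga$ are power series in $t^2,\eta,y,t\dot\eta,t\dot y$. Adding terms $(\eta_j,y_j)t^j$ with $j>0$ changes them, at order $t^j$, by
\[
j\eta_j\Om_0+\xi\qquad\text{and}\qquad-2\eta_j\Ga_0 ,
\]
where $\xi$ is a nonzero constant times $(j+2)y_jn$. The rescaled area and energy integrals change by $I\xi\cdot\Ga_0$ and $2(j+1)\eta_j\,\mu\cdot\Ga_0$. If $\mu\cdot\Ga_0=0$ and $\xi=0$, then $I\Om_0\parallel n$, and the Euler equation changes by $(j+1)(j+2)\eta_jI\Om_0$.

Suppose all these changes vanish. Then $y_j=0$ implies $\eta_j=0$. Applied to a first exponent below $2$, this proves (a).

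For an asymmetric body $In\cdot n\ne0$, because a vector orthogonal to both $n$ and $\Om_0$ is parallel to $n$. So Lemma~\ref{alg2}(a) gives $\Phi(n)=0$, and the direction of $n$ determines $\Om_0$ and $\Ga_0$. The area integral now forces $y_j=0$. Apply this to a first exponent below $2$, to a first non-integer exponent, and to the first exponent at which two solutions differ. This proves (b).

At $j=3$ we get $I\xi\cdot\Ga_0=k$ and $\eta_3=0$. So $\xi\ne0$, and the Euler equation gives $2In=In\times\Om_0+I\Om_0\times n$. By the identity $IU\times V+U\times IV=(\operatorname{tr}I-I)(U\times V)$, the right side equals $2In+(4\rho-2\operatorname{tr}I)n$. This proves (c).
\end{proof}

\subsection{C5. Symmetric Bodies}

\begin{proposition}\label{symm}
For a symmetric body, every pole of $x$ at which $n$ is an eigenvector of $I$ is a $\beta$-pole, and $W$ is bounded there.
\end{proposition}

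\begin{proof}
\emph{Step 1: $g\nparallel e_3$.} Otherwise we may take $g=e_3$. Put $z=\Ga_3$ and $\Ga_+=\varrho e^{i\varphi}$. Then \eqref{K}, \eqref{sym} and the Poisson equation give
\[
r(\kappa z-1)=k,\quad C\dot r=\sigma\varrho\sin\varphi,\quad \dot\varphi=-\frac r{1-z},\quad \Om_+\Om_-=\frac{\dot z^2+r^2(1+z)^2}{\varrho^2}.
\]
If $z$ is not constant, then $k\neq0$ by \eqref{np}. At a pole of $z$ we have $r_z=dr/dz\asymp z^{-2}$ and
\[
\frac{d\cos\varphi}{dz}=\frac{Crr_z}{\sigma\varrho(1-z)}=O(z^{-5}),\qquad
\frac{\sigma^2\sin^2\varphi}{C^2r_z^2}=2\sigma\varrho\cos\varphi+2\mu_3z+O(1),
\]
the second equation being the energy integral. It forces $\sin\varphi\to0$, and then the first gives $\sin^2\varphi=O(z^{-4})$. So the left side is bounded, while the right side is $\approx2(\mu_3\pm i\sigma)z$. This is impossible.

If $z$ is constant, then $r$ is not, since otherwise $\Ga$ would be constant. So $\kappa z=1$ and $\Om_+=\dot\varphi\,\Ga_+$. Now \eqref{sym} becomes $\ddot\varphi+i\kappa\dot\varphi^2=i\mu_3-i\sigma ze^{-i\varphi}/\varrho$. Comparing the real part with the derivative of the imaginary part gives $\kappa=-\frac12$. Then $z=-2$, which is absurd.

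\emph{Step 2: orders.} Use \eqref{kin} in the principal frame, with $x_+$ dominant. Put $G=2\ep\,g\cdot x=g_-+O(\ep w)+O(\ep^2)$, where $g_-\ne0$ by Step 1. Then $\Ga_+=G/\ep^2-g_+$, $\Ga_3=Gw/\ep-g_3$ and
\[
C\dot r=-\tfrac i2\sigma G/\ep^2+O(1+w^2)\asymp\ep^{-2}.
\]
The relation $x\cdot\dot\Om=0$ reads
\begin{equation}\label{N}
\kappa(2r\dot w+w\dot r)=-[x,\mu,g].
\end{equation}

Suppose first that $\ep=o(w)$. The right side of \eqref{N} is $o(w\dot r)$, so $2r\dot w\approx-w\dot r$ and $\ep^{-2}=O(r\delta)$. From \eqref{K},
\[
\kappa r(1+o(1))=\frac P{2w}(1+o(1))+o(1).
\]
Since $P/w\asymp\delta$, it follows that $r\asymp\delta$, and then that $r\asymp1/\ep$. Hence $\dot w/w\approx L/2$, so $w\asymp\ep^{1/2}$, $r\approx-2iL$ and $P\approx3iLw$. The last display now gives $\kappa=-\frac34$.

Suppose instead that $w=O(\ep)$. Then $r\approx-2iL$, and the energy integral gives $Cr^2\approx\sigma g_-/\ep^2$.

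\emph{Step 3: the next terms.} In both cases $r\asymp\delta\asymp1/\ep$, $w=O(\ep^{1/2})$ and $s:=P/r=O(w)$. The energy integral gives
\[
\frac{\sigma G}{\ep^2r^2}=C-2ws-s^2+O(\ep w)+O(\ep^2).
\]
Multiply \eqref{N} by $i/(\kappa r^2)$, and use this formula together with $2\dot w=-ir\bigl((1-w^2)s+w\bigr)$. For some constant $c_1$ we obtain
\begin{equation}\label{Psi}
s+\tfrac32w-w^2s-\frac w{2C}(2ws+s^2)=c_1\ep+O(\ep w^2)+O(\ep^3).
\end{equation}

In the first case $C=\frac14$, and \eqref{K} gives $s=-\frac32w+c_2\ep+O(\ep^2)$. Then \eqref{Psi} becomes $3w^3=(c_1-c_2)\ep+O(\ep^2)$. This contradicts $w\asymp\ep^{1/2}$.

So $w=\ep y$ with $y\to y_0$, and $s=-\ep(\dot y/L+2y)+O(\ep^3)$. Now \eqref{Psi} gives $\dot y/L+\frac12(y-y_0)=O(\ep^2)$. By \eqref{ord}, $y-y_0=O(\ep^2)$. Thus $w-y_0x_-=O(\ep^3)$ and $W=O(\delta^3\ep^3)=O(1)$. Finally, $\Om\asymp\delta\asymp1/\ep$ and $\Ga\asymp\ep^{-2}$, so the pole has type $\beta$.
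\end{proof}

\subsection{C6. Hess Bodies}

\begin{proposition}\label{hess}
There are no $\alpha$-poles.
\end{proposition}

\begin{proof}
Suppose there is one. By Lemma~\ref{W}(d) the body satisfies the Hess condition. That is, after a rotation and a rescaling, $\mu\parallel e_3$ and
\[
B=\begin{pmatrix}1&0&b\\0&1&0\\b&0&B_{33}\end{pmatrix},\qquad b\ne0,\qquad \Delta=B_{33}-b^2>0 .
\]
The function $J=M_3$ satisfies $\dot J=-b\,\Om_2J$, and $J\not\equiv0$ by \eqref{np}. Type $G$ cannot occur, since it would give $In\cdot n=Bn\cdot n=0$.

\emph{Step 1: the points of $Y$.} Where $x$ is finite we have $\Om=o(\delta)$, so $J$ has no zero. Hence $\dot x\ne0$, and $t$ is a local parameter. It is also a local parameter at $\beta$-poles, by Lemma~\ref{beta}(b). The same holds at $\alpha$-poles. There the Kovalevskaya exponents are the integers $-1,2,2$ of the free body and $1,2,3$ from the Poisson equation, so no first non-integer exponent can occur.

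At an $\alpha$- or $\beta$-pole with $\mu\cdot n=0$, we have $n\parallel e_1\pm ie_2$ and $\Om_0\parallel Bn$. The relation $n\times\Om_0=-jn$, with $j=1$ for $\alpha$ and $j=2$ for $\beta$, gives $b\,\Om_{0,2}=-j$. So $J\asymp t^j$.

At an $\alpha$-pole with $x_+$ dominant, $\mu\cdot\Ga=O(1)$. The energy integral then gives $M_+M_-=O(1)$, so $M_-=O(t)$. Thus $\Om$ is a multiple of a constant vector up to $O(t)$, and $\Om\times\dot\Om=O(1/t)$. Therefore $W^2$ has at most a simple pole.

No $\beta$-pole has $\Om_0=\pm2ie_2$, since $J$ would have an imaginary exponent. At a $\beta$-pole with $\mu\cdot n\ne0$, the function $J$ has a simple pole. Indeed, otherwise \eqref{rho} gives $e_3\cdot I\Om_0=e_3\cdot\Om_0=0$, so $\Om_0\parallel e_2$. There are at most four such poles. To see this, note that $\Phi$ has at most eight null roots. Two of them are $e_1\pm ie_2$, and two are orthogonal to $e_2$ and would give $\Om_0\parallel e_2$.

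\emph{Step 2: counting.} Let $N_\alpha\ge2$ count the $\alpha$-poles. Let $N_\beta$ and $N_0$ count the $\beta$-poles with $\mu\cdot n\ne0$ and with $\mu\cdot n=0$. All three numbers are even. The divisor of $J$ gives $N_\alpha+2N_0\le N_\beta\le4$, so $N_0=0$.

At a pole of $x$ with $\Om$ finite, we have $\delta=O(1)$ and $\dot\Om=O(\tau)$. So $W^2$ has a zero of order at least $3$ there. A conjugate pair of such points would give six zeros, while $W^2$ has at most four poles. Hence there are no such points. It follows that $N_\alpha=N_\beta$, and that $dt$ has no zeros or poles. So $Y$ is an elliptic curve.

The map $[x]:Y\to\mathbb P^2$ meets the null conic with total multiplicity $N_\alpha+2N_\beta$, so its degree is $\frac32N_\beta$. Its differential vanishes at the $\beta$-poles. If $N_\beta=2$, it is given by a complete linear system of degree $3$ and is an embedding, a contradiction. So $N_\beta=4$.

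If $k\ne0$, then Lemma~\ref{beta}(c) and \eqref{rho} put every $\Om_0$ on the line
\[
b\,\Om_{0,2}=1,\qquad (I-\operatorname{tr}I)\mu\cdot\Om_0=0 .
\]
This line contains at most two points with $\Om_0\cdot\Om_0=-4$. Hence $k=0$.

\emph{Step 3: a cubic.} Since $k=0$, the reversed motion has the same $h,k,g$. By Lemma~\ref{beta}(b), $xx^T$ is even in $t$ about a $\beta$-pole. So $[x]$ factors through a map of degree $3$ on the quotient of $Y$ by $t\mapsto-t$, which is $\mathbb P^1$.

Put $X_\pm=x_\pm+bx_3$. Then $X_+\dot X_--X_-\dot X_+=i\Delta J$. Hence $X_+/X_-$ has a triple zero or a triple pole at each $\alpha$-pole. These orders are odd, so the quotient map is unramified there. Thus $X_+/X_-=z^3$ for a coordinate $z$ on $\mathbb P^1$. The coordinate $x_3$ of $[x]$ vanishes at $z=0,\infty$, and $|z|=1$ on the real motion. Therefore $x$ is proportional to the real vector $p(\psi)$ given by
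\[
p_++bZ=e^{i\Theta},\qquad p_3=Z=a\cos\psi,\qquad \Theta=3\psi+\chi,
\]
with constants $a\ne0$ and $\chi$.

\emph{Step 4: the area integral.} The vector $\Om$ is orthogonal to $p$ and $dp/d\psi$. Hence $M$ is proportional to the vector $\tilde M$ with
\[
\tilde M_+=2ae^{i\Theta}(3\cos\psi-i\sin\psi)+6b/\Delta,\qquad \tilde M_3=-6/\Delta .
\]
The area integral reads $2(g\cdot p)(\tilde M\cdot p)=(p\cdot p)(\tilde M\cdot g)$. The vector $V=\tilde M-4Zp$ has components
\[
V_+=2ae^{i(2\psi+\chi)}+b(6/\Delta+4Z^2),\qquad V_3=-(6/\Delta+4Z^2).
\]
Up to trigonometric polynomials of degree at most $3$ in $\psi$, we have $V\cdot p=4bZ^2\cos\Theta$ and $2Z\,p\cdot p=-4bZ^2\cos\Theta$. So $\tilde M\cdot p-2Z\,p\cdot p$ has degree at most $3$.

At the four $\beta$-poles, $p\cdot p=0$ and $g\cdot p\ne0$, so this expression vanishes there. That gives eight values of $e^{i\psi}$, so it vanishes identically. The area integral becomes $V\cdot g=0$. The mean over $\psi$ is $(6/\Delta+2a^2)(bg_1-g_3)$, so $g_3=bg_1$. The remaining term gives $g_1=g_2=0$. Then $g=0$, a contradiction.
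\end{proof}

\subsection{C7. Completion of the Proof of Theorem~\ref{T2}}

By Lemma~\ref{W} and Propositions~\ref{symm} and~\ref{hess}, $W$ is bounded on $Y$. It is therefore a nonzero constant. By Lemma~\ref{W}(b), every pole of $x$ is a pole of $\Om$, and its type is $\beta$ or $G$. In both cases $\Om\asymp x$ and $g\cdot n\ne0$; for type $G$ this follows from Lemma~\ref{W}(c).

\emph{The path of $x$ is a conic.} Put $E=\dot x\cdot\dot x$. Since $\dot W=0$ and $x\cdot x=1$,
\begin{equation}\label{third}
\dddot x+F\dot x+\tfrac32\dot E\,x=0,
\end{equation}
where $F$ is meromorphic on $Y$ and finite wherever $x$ is. We show that $F-3E$ has no poles.

At a $\beta$-pole, $W\asymp\delta^3w$ gives $y=O(t^2)$, so $\eta=O(t^2)$ by Lemma~\ref{beta}(a). Then $E=-t^{-2}+O(1)$ by \eqref{kin}. The $+$ component of \eqref{third} gives $F=-3t^{-2}+O(1)$.

At a pole of type $G$ we have $\delta w\asymp P\asymp1$ and $\delta=o(1/\ep)$. If $w\to0$, then $x_+,w,x_-$ have distinct orders, and $W\asymp\delta^3w\asymp w^{-2}$ is unbounded. So $\delta=O(1)$, and \eqref{kin} and \eqref{third} show that $E$ and $F$ are bounded.

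Thus $\dot F=3\dot E$, which is the classical Laguerre--Forsyth condition for a conic. Explicitly, \eqref{third} shows that the symmetric matrix
\[
Q=x\ddot x^T+\ddot xx^T-\dot x\dot x^T+Fxx^T
\]
is constant. We have $\det Q=W^2$ and $Q(x\times\dot x)=Wx$. Hence
\[
\Om=Dx,\qquad x\cdot Dx=0,\qquad D=-2WQ^{-1}.
\]
If $D$ has a repeated eigenvalue, then $|\Om|$ is constant, and Theorem~\ref{T1} gives Grioli's precession.

\emph{Distinct eigenvalues.} Now the path of $x$ lies in no affine plane, and every quadratic form vanishing on it is a multiple of $x\cdot Dx$. The area integral $2(g\cdot x)(M\cdot x)=k+M\cdot g$ shows that $M\cdot x$ is bounded on $Y$. So it equals a constant $m_0$. Consequently
\[
ID+DI=2m_0+2m_1D,\qquad DIg=2m_0g
\]
for some constant $m_1$, and $m_0\ne0$. Applying the first identity to $D^{-1}g$ gives $ID^{-1}g=2m_1D^{-1}g$. Since $Ig=2m_0D^{-1}g$, it follows that $Ig=2m_1g$ and $Dg=(m_0/m_1)g$.

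Take an eigenbasis of $D$ with $e_1=g$. The energy integral says that
\[
\tfrac12Dx\cdot IDx-2x_1(\mu\cdot x)
\]
is a combination of $x\cdot x$ and $x\cdot Dx$. Its off-diagonal terms give $\mu_2=\mu_3=I_{23}=0$. So $I$ is diagonal, $\mu=(\sigma,0,0)$ and $I_j=\frac12I_1(1+d_1/d_j)$.

Substitute $\Om=Dx$ and $\dot x=\frac12x\times Dx$ in \eqref{EP}. The first Euler equation holds identically, and each of the other two reduces to $I_1(d_1-d_2)(d_1-d_3)=8\sigma$. This gives \eqref{D} and \eqref{St}. The restrictions on $I$ in A5 say exactly that $D$ is defined, is indefinite and has distinct eigenvalues. \qed

\section{Conclusion}

Constant angular velocity yields only permanent rotations, for the ratio $(2,2,1)$ as for any other. The hypothesis that characterizes regular precession is constant angular speed. Replacing the great circle by a great sphere gives the isoconic motions, among which the only non-planar motions of an asymmetric body are those of Grioli and Steklov. Precessions that have variable speed and are not isoconic are not classified here.

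\end{document}
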